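# A short proof of Teleman's Hilbert criterion in Kähler geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Teleman proved that symplectic and analytic semistability agree for energy complete Hamiltonian actions on Kähler manifolds, compact or not. We deduce the full theorem from one inequality that holds at every point of the manifold. The inequality follows from a short induction using only a local coordinate chart and Brouwer's fixed point theorem. No slice theorem, Kempf–Ness function or gradient flow of $|\mu|^2$ is needed. We also recover the equivariance of the maximal weight and Teleman's other comparison theorems.

## 1. Statement and previous work

Let a complex reductive group $G$ act holomorphically on a Kähler manifold $X$. Suppose that a maximal compact subgroup $K$ preserves the metric and has an equivariant moment map $\mu$. Put $\mathfrak p=i\mathfrak k$, so that every element of $G$ is uniquely of the form $ke^u$ with $k\in K$ and $u\in\mathfrak p$.

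Fix a $K$-invariant inner product on $\mathfrak p$ and regard $\mu$ as a $K$-equivariant map $m:X\to\mathfrak p$ by setting
$$m^s(x):=\langle m(x),s\rangle=\mu(x)(-is).$$
The moment map equation says that $\operatorname{grad}m^s$ is the vector field $s_X$ generated by $s$. Hence $m^s(e^{ts}x)$ is nondecreasing in $t$. Its limit is the *maximal weight*
$$\lambda(x,s)=\lim_{t\to\infty}m^s(e^{ts}x)=m^s(x)+\int_0^\infty|s_X(e^{ts}x)|^2\,dt\ \in\mathbb R\cup\{\infty\}.\tag{1}$$

Write $x_s=\lim_{t\to\infty}e^{ts}x$ when this limit exists. The action is *energy complete* if

**(E)** $x_s$ exists whenever $\lambda(x,s)<\infty$.

For the main theorem we need only

**(E₀)** $x_s$ exists whenever $\lambda(x,s)\le0$.

Finally, put
$$\mathfrak p_x=\{s\in\mathfrak p:s_X(x)=0\}=i\mathfrak k_x,\qquad \mathfrak c_x=\{s\in\mathfrak p:[s,\mathfrak p_x]=0\}.$$

**Theorem 1.** *Assume (E₀). For $x\in X$ the following are equivalent.*

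- **(a)** *The closure of $Gx$ meets $m^{-1}(0)$.*
- **(b)** $\inf_{g\in G}|m(gx)|=0$.
- **(c)** *$\lambda(gx,s)\ge0$ for all $g\in G$ and $s\in\mathfrak p$.*
- **(d)** *$\lambda(x,s)\ge0$ for all $s\in\mathfrak c_x$.*
- **(e)** *There are commuting $s,v\in\mathfrak c_x$ such that $\lambda(x,s)=0$, the limit $x_s$ exists, and $m(e^vx_s)=0$.*

Condition (a) is symplectic semistability. Condition (c) is analytic semistability, since the numbers $\lambda(gx,s)$ are the weights of $x$ for all conjugates of $K$ (see §5.2).

Under (E), Theorem 1 is Teleman's main theorem [T, Theorem 3.3], with all four of its conditions, together with [T, Theorem 3.4]. We use the numbering of the arXiv version, where $\exp(its_m)$ in condition 4(c) should read $\exp(ts_m)$.

### Known proofs

Teleman's proof uses the Heinzner–Huckleberry linearization theorem on invariant Stein neighbourhoods [HH]. It also uses a properness estimate for the Kempf–Ness function and a Mostow-type decomposition of a reductive group relative to a reductive subgroup. Biliotti and Windare [BW] extended the theorem to real reductive groups, in a framework again built on a slice theorem and the Kempf–Ness function.

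There are other proofs for compact $X$. Georgoulas, Robbin and Salamon [GRS] use the gradient flow of $|\mu|^2$ and the Łojasiewicz inequality. Biliotti and Ghigi [BG] work with abstract Kempf–Ness functions.

Convex analysis on $G/K$ relates weights to the infimum in (b); see [KLM, HS]. On a noncompact manifold this does not by itself produce the point required in (a) or (e). Mundet i Riera [M2] characterized polystability under growth conditions, and gave a degree argument for the stable case.

### What is new

We obtain the hard implication (d) ⇒ (e) from the following statement, which has no semistability hypothesis.

**Proposition 2.** *Assume (E₀). For every $x\in X$ there are $s\in\mathfrak c_x$, for which $x_s$ exists, and $v\in\mathfrak c_{x_s}$ such that*
$$\lambda(x,s)\le-|m(e^vx_s)|^2.\tag{2}$$

This gives three simplifications.

1. The proposition holds at every point, so it can be proved by direct induction. We never have to prove that a limit point is semistable, or choose a limit whose stabilizer has maximal rank.
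2. The terminal case is one application of Brouwer's theorem, for an arbitrary stabilizer. This replaces the Kempf–Ness function, its properness estimate and the Mostow decomposition.
3. The inductive step takes place in one small coordinate chart. This replaces the slice theorem.

The weaker hypothesis comes at no cost. It is strictly weaker: for $\mathbb C^*$ acting on $\mathbb C^*\subset\mathbb P^1$, with the round metric and moment image $(-1,1)$, one has $\lambda(x,s)=|s|$. So (E₀) holds and (E) fails.

The ideas of enlarging the stabilizer along a ray and of merging two successive limits are Teleman's. Our use of Brouwer's theorem is a variant of Mundet's degree argument. The chart comes from the classical averaging argument of H. Cartan and Bochner. The easy implication (b) ⇒ (c) is the Mumford–Ness moment-weight argument; compare [GRS, T].

## 2. Limits along rays

We use three immediate facts.

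**(F1)** *If $x_s$ exists, then $s\in\mathfrak p_{x_s}$ and $\lambda(x,s)=m^s(x_s)$.* The limit of a trajectory is a fixed point of the flow, and $m^s$ is continuous.

**(F2)** *Let $a\in\mathfrak p_x$ commute with $u\in\mathfrak p$, and let $x'$ lie in the closure of $e^{\mathbb Ru}x$. Then $a\in\mathfrak p_{x'}$ and $m^a(x')=m^a(x)$.* The two flows commute, so $a_X=\operatorname{grad}m^a$ vanishes along $e^{\mathbb Ru}x$.

**(F3)** *$m(x)\in\mathfrak c_x$.* For $a\in\mathfrak p_x$, the elements $e^{ita}\in K$ fix $x$ and therefore fix $m(x)$.

**Lemma 3.** *Let $u,r\in\mathfrak p$ commute, and suppose that $y=x_u$ and $z=y_r$ exist. Then $x_{Nu+r}=z$ for all large $N$, and the convergence is exponentially fast.*

*Proof.* By (F1) and (F2) we have $u,r\in\mathfrak p_z$. So the compact torus $T=\overline{\exp(i\mathbb Ru+i\mathbb Rr)}$ fixes $z$.

On a small metric ball about $z$, take a holomorphic map $f$ to $T_zX$ with $f(z)=0$ and $df_z=\mathrm{id}$. Its average
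$$w(q)=\int_T(dk_z)^{-1}f(kq)\,dk$$
is holomorphic and $T$-equivariant, with $w(z)=0$ and $dw_z=\mathrm{id}$. In a basis of $T$-eigenvectors, its components $w_j$ therefore satisfy
$$u_Xw_j=\alpha_jw_j,\qquad r_Xw_j=\beta_jw_j\qquad(\alpha_j,\beta_j\in\mathbb R).$$
They identify a neighbourhood $D$ of $z$ with a polydisc centred at $0$.

Put $y'=e^{br}y$ and $x'=e^{au+br}x$. Taking first $b$ and then $a$ large, we arrange that $e^{tr}y'$ and $e^{tu}x'$ lie in $D$ for all $t\ge0$. These rays tend to $z$ and $y'$ respectively, so
$$e^{t\alpha_j}w_j(x')\to w_j(y'),\qquad e^{t\beta_j}w_j(y')\to0.$$
Thus, whenever $w_j(x')\neq0$, either $\alpha_j<0$, or $\alpha_j=0$ and $\beta_j<0$. For large $N$ we have $N\alpha_j+\beta_j<0$ for all these $j$.

The curve with coordinates $e^{t(N\alpha_j+\beta_j)}w_j(x')$ then stays in $D$ for $t\ge0$ and tends exponentially to $z$. It is the trajectory $e^{t(Nu+r)}x'$. Now apply $e^{-au-br}$, which commutes with this flow and fixes $z$. ∎

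## 3. Proof of Proposition 2

We argue by induction on the codimension of $\mathfrak p_x$ in $\mathfrak p$. In codimension zero only Case 2 can occur.

**Case 1: $\lambda(x,u)\le0$ for some $u\in\mathfrak c_x\setminus\mathfrak p_x$.**

By (E₀), the limit $y=x_u$ exists. By (F1) and (F2), $\mathfrak p_y\supset\mathfrak p_x\oplus\mathbb Ru$. The induction hypothesis at $y$ gives $r\in\mathfrak c_y$, $z=y_r$ and $v\in\mathfrak c_z$ with
$$\lambda(y,r)\le-|m(e^vz)|^2.$$
The element $r$ commutes with $u$ and with $\mathfrak p_x$. Hence $s=Nu+r$ lies in $\mathfrak c_x$, and Lemma 3 gives $x_s=z$ for large $N>0$. By (F1) and (F2),
$$\lambda(x,s)=Nm^u(z)+m^r(z)=N\lambda(x,u)+\lambda(y,r)\le-|m(e^vz)|^2.$$

**Case 2: $\lambda(x,u)>0$ for all $u\in\mathfrak c_x\setminus\mathfrak p_x$.**

Let $V$ be the orthogonal complement of $\mathfrak c_x\cap\mathfrak p_x$ in $\mathfrak c_x$. For $v\in V$, let $F(v)$ be the orthogonal projection of $m(e^vx)$ to $V$. We claim that $F$ has a zero. This is clear if $V=0$.

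Otherwise, consider the open subsets $\{u:m^u(e^{Ru}x)>0\}$ of the unit sphere of $V$. They increase with $R>0$ and cover the sphere, so one of them is the whole sphere. For that $R$ we have $\langle F(v),v\rangle>0$ whenever $|v|=R$. If $F$ had no zero, then $v\mapsto-RF(v)/|F(v)|$ would map the closed ball of radius $R$ to itself without a fixed point. This contradicts Brouwer's theorem.

Choose $v$ with $F(v)=0$, and put $a=m(e^vx)$. By (F2), $\mathfrak p_x\subset\mathfrak p_{e^vx}$, so (F3) gives $a\in\mathfrak c_x$. Since $a\perp V$, we have $a\in\mathfrak c_x\cap\mathfrak p_x$. Take $s=-a$. Then $x_s=x$ and $v\in\mathfrak c_{x_s}$, and (F2) gives
$$\lambda(x,s)=-m^a(x)=-m^a(e^vx)=-|m(e^vx)|^2.\qquad∎$$

## 4. Proof of Theorem 1

For $s\in\mathfrak p$, define the subgroup
$$P_s=\{p\in G:\ p_0:=\lim_{t\to\infty}e^{ts}pe^{-ts}\text{ exists in }G\}.$$
We have $G=KP_s$. This follows from the Iwasawa decomposition $G=K\exp(\mathfrak a)\exp(\mathfrak n)$ [K, Chapters VI–VII]. Choose $\mathfrak a\ni s$, and choose the roots occurring in $\mathfrak n$ to be nonpositive on $s$; then the last two factors lie in $P_s$. Connectedness of $G$ is not needed, since $K$ meets every component.

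**Lemma 4.** *If $x_s$ exists and $p\in P_s$, then $(px)_s=p_0x_s$ and $\lambda(px,s)=\lambda(x,s)$.*

*Proof.* We have $e^{ts}px=(e^{ts}pe^{-ts})e^{ts}x\to p_0x_s$. The element $p_0$ centralizes $s$, so it commutes with $e^{its}\in K$. Write $p_0=ke^u$. Uniqueness of this decomposition gives $\operatorname{Ad}_ks=s$ and $[u,s]=0$. By equivariance and (F2),
$$m^s(p_0x_s)=m^s(e^ux_s)=m^s(x_s).$$
Now apply (F1). ∎

The implications (e) ⇒ (a) ⇒ (b) and (c) ⇒ (d) are trivial.

**(b) ⇒ (c).** Condition (b) depends only on the orbit, so it suffices to exclude $\lambda(x,s)<0$. In that case $x_s$ exists. For every $g=kp\in KP_s=G$ we then have
$$-|s|\,|m(gx)|=-|s|\,|m(px)|\le m^s(px)\le\lambda(px,s)=\lambda(x,s)<0.$$
This bounds $|m(gx)|$ away from zero, contradicting (b).

**(d) ⇒ (e).** Take $s,v$ from Proposition 2. Then
$$0\le\lambda(x,s)\le-|m(e^vx_s)|^2,$$
so both quantities vanish. By (F1) and (F2), $\mathfrak p_{x_s}$ contains $s$ and $\mathfrak p_x$. Hence $v\in\mathfrak c_{x_s}$ commutes with $s$ and lies in $\mathfrak c_x$. ∎

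## 5. Teleman's companion results

The proof of the main theorem is complete. The same lemmas give the equivariance of the weight and the two remaining comparison theorems of [T].

### 5.1. Boundedness of the Kempf–Ness function

The integral of the moment map is the continuous function on $X\times G$ given by
$$\Psi(x,ke^u)=\int_0^1m^u(e^{tu}x)\,dt.$$
It satisfies the standard cocycle identity $\Psi(x,gh)=\Psi(x,h)+\Psi(hx,g)$ [M1, §3].

The next statement is [T, Theorem 3.5]. Its original proof uses the analytic Hilbert quotient and invariant Kähler potentials. We need neither.

**Corollary 5.** *Assume (E₀). Conditions (a)–(e) hold if and only if $\Psi(x,\cdot)$ is bounded below.*

*Proof.* For $t\ge0$ we have $\Psi(x,e^{ts})\le t\lambda(x,s)$ whenever the weight is finite. So a lower bound implies (d).

Conversely, take $s,v$ as in (e) and put $y=x_s$. Since $m(e^vy)=0$, monotonicity along rays gives $\Psi(e^vy,\cdot)\ge0$. By the cocycle identity, $\Psi(y,\cdot)\ge\Psi(y,e^v)$.

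By Lemma 3 with $r=0$, the function $m^s(e^{ts}x)$ tends exponentially to $m^s(y)=0$. Hence $I=\lim_{t\to\infty}\Psi(x,e^{ts})$ is finite.

Let $g=kp\in KP_s$. Lemma 4 gives $\lambda(px,s)=0$, so $\Psi(px,e^{ts})\le0$ for $t\ge0$. Therefore
$$\Psi(x,g)=\Psi(x,p)\ge\Psi(x,e^{ts}p)=\Psi(x,e^{ts})+\Psi(e^{ts}x,\,e^{ts}pe^{-ts}).$$
Letting $t\to\infty$ gives $\Psi(x,g)\ge I+\Psi(y,p_0)\ge I+\Psi(y,e^v)$. ∎

### 5.2. The equivariant weight

From now on assume (E). Then
$$\lambda(px,s)=\lambda(x,s)\qquad\text{for all }x\in X,\ p\in P_s.\tag{3}$$
Indeed, either both sides are infinite, or Lemma 4 applies to $(x,p)$ or to $(px,p^{-1})$.

Let $H(G)=\operatorname{Ad}_G\mathfrak p$ be the set of elements of Hermitian type. For $\sigma=\operatorname{Ad}_gs$ with $s\in\mathfrak p$, Teleman's weight is
$$\lambda^\sigma(x)=\lambda(g^{-1}x,s).$$
This is the weight (1) computed after transporting $K$, the metric and $\mu$ by $g$. Thus (c) says exactly that $\lambda^\sigma(x)\ge0$ for all $\sigma\in H(G)$.

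**Corollary 6.** *The weight $\lambda^\sigma(x)$ is well defined, and $\lambda^{\operatorname{Ad}_h\sigma}(hx)=\lambda^\sigma(x)$ for all $h\in G$.*

*Proof.* For the first assertion we must show that $\lambda(hx,\operatorname{Ad}_hs)=\lambda(x,s)$ whenever $s$ and $\operatorname{Ad}_hs$ both lie in $\mathfrak p$. Write $h=ke^u$. Then $e^{\operatorname{ad}u}s\in\mathfrak p$, so its $\mathfrak k$-component $\sinh(\operatorname{ad}u)s$ vanishes. Since $\operatorname{ad}u$ is diagonalizable with real eigenvalues, $[u,s]=0$. Hence $e^u\in P_s$, and the claim follows from (3) and $K$-equivariance. The second assertion is now immediate from the definition. ∎

### 5.3. Stability and polystability

Define $P_\sigma$ for $\sigma\in H(G)$ by the same formula as $P_s$. Call $\sigma$ and $\operatorname{Ad}_p\sigma$ *equivalent* when $p\in P_\sigma$.

Every $\sigma\in H(G)$ is equivalent to some $s\in\mathfrak p$ with $\lambda^\sigma=\lambda(\cdot,s)$. To see this, write $\sigma=\operatorname{Ad}_{kp}s'$ with $s'\in\mathfrak p$ and $p\in P_{s'}$. Put $s=\operatorname{Ad}_ks'$ and apply (3) to $kpk^{-1}\in P_s$.

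The next statement contains [T, Theorem 3.1]. Reductivity of $\mathfrak g_x$, which is part of the numerical condition there, is a conclusion here; compare [M2].

**Corollary 7.** *Assume (E).*

1. *$Gx$ meets $m^{-1}(0)$ if and only if $\lambda^\sigma(x)\ge0$ for all $\sigma\in H(G)$, with equality only when $\sigma$ is equivalent to an element of $\mathfrak g_x$. In that case $\mathfrak g_x$ is the complexified Lie algebra of a compact subgroup.*
2. *$Gx$ meets $m^{-1}(0)$ and $\mathfrak g_x=0$ if and only if $\lambda^\sigma(x)>0$ for all nonzero $\sigma\in H(G)$.*

*Proof.* By Corollary 6, all the conditions depend only on the orbit.

Suppose that $m(x)=0$. By (1), $\lambda(x,s)\ge0$, with equality exactly when $s\in\mathfrak p_x$. This gives both "only if" statements. Moreover, if $ke^u$ fixes $x$, then $m(e^ux)=0$. The nondecreasing function $m^u(e^{tu}x)$ then vanishes on $[0,1]$, so $u\in\mathfrak p_x$. Thus $G_x=K_x\exp\mathfrak p_x$ and $\mathfrak g_x=\mathfrak k_x\oplus i\mathfrak k_x$.

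Conversely, assume the numerical condition in part 1, and take $s,v$ as in (e). Since $\lambda(x,s)=0$, we have $\operatorname{Ad}_ps\in\mathfrak g_x$ for some $p\in P_s$. So $e^{ts}$ fixes $p^{-1}x$, and Lemma 4 gives $x_s=p_0p^{-1}x$. Hence $e^vx_s$ is a zero of $m$ in $Gx$.

Under the numerical condition in part 2 we may therefore assume $m(x)=0$. Strict positivity then forces $\mathfrak p_x=0$, so $\mathfrak g_x=0$. ∎

## References

- **[BG]** L. Biliotti, A. Ghigi, *Stability of measures on Kähler manifolds*, Adv. Math. 307 (2017); arXiv:1512.04031.
- **[BW]** L. Biliotti, O. J. Windare, *Stability, analytic stability for real reductive Lie groups*, J. Geom. Anal. 33 (2023); arXiv:2205.04395.
- **[GRS]** V. Georgoulas, J. W. Robbin, D. A. Salamon, *The Moment-Weight Inequality and the Hilbert–Mumford Criterion*, Lecture Notes in Math. 2297, Springer, 2021; arXiv:1311.0410.
- **[HH]** P. Heinzner, A. Huckleberry, *Analytic Hilbert quotients*, in *Several Complex Variables*, MSRI Publ. 37, Cambridge Univ. Press, 1999, 309–349.
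- **[HS]** H. Hirai, K. Sakabe, *Gradient descent for unbounded convex functions on Hadamard manifolds and its applications to scaling problems*, arXiv:2404.09746.
- **[K]** A. W. Knapp, *Lie Groups Beyond an Introduction*, 2nd ed., Birkhäuser, 2002.
- **[KLM]** M. Kapovich, B. Leeb, J. Millson, *Convex functions on symmetric spaces, side lengths of polygons and the stability inequalities for weighted configurations at infinity*, J. Differential Geom. 81 (2009), 297–354.
- **[M1]** I. Mundet i Riera, *A Hitchin–Kobayashi correspondence for Kähler fibrations*, J. Reine Angew. Math. 528 (2000), 41–80.
- **[M2]** I. Mundet i Riera, *A Hilbert–Mumford criterion for polystability in Kaehler geometry*, Trans. Amer. Math. Soc. 362 (2010), 5169–5187.
- **[T]** A. Teleman, *Symplectic stability, analytic stability in non-algebraic complex geometry*, Internat. J. Math. 15 (2004), 183–209; arXiv:math/0309230.
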